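\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{On the convexity of tree profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bubeck and Linial that the limit set of $k$-profiles of trees is convex. One averaging argument replaces all the degree estimates of the original proof. It also places the $k$-profile of every $n$-vertex tree within distance $O_k(1/n)$ of the limit set.
\end{abstract}

\section{Introduction}
A \emph{$k$-subtree} of a finite forest $F$ is a set of $k$ vertices that induces a tree. Enumerate the $k$-vertex trees up to isomorphism as $T^k_1,\ldots,T^k_{N_k}$, beginning with the path and the star. Write $Z_k(F)$ for the number of $k$-subtrees of $F$, and $c(T^k_i,F)$ for the number of those that are isomorphic to $T^k_i$. When $Z_k(F)>0$, the \emph{$k$-profile} $p^{(k)}(F)\in\R^{N_k}$ is given by
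$$p^{(k)}_i(F)=\frac{c(T^k_i,F)}{Z_k(F)}.$$
The \emph{limit set} $\Delta_{\cT}(k)$ consists of all limits $\lim_n p^{(k)}(T_n)$, where the $T_n$ are trees whose number of vertices $|T_n|$ tends to infinity. In Section~\ref{sec:conv} we give a new proof of the main result of \cite{BL}.

\begin{theorem}[Bubeck and Linial]\label{th:conv}
For every $k$, the limit set $\Delta_{\cT}(k)$ is convex.
\end{theorem}

So $\Delta_{\cT}(k)$ is determined by the linear inequalities it satisfies. For such inequalities, and for other questions raised in \cite{BL}, see \cite{BEMS,CKMW,CSW}.

The proof in \cite{BL} takes many copies of two large trees and joins them by paths attached at arbitrary leaves. The work lies in showing that the joints create few $k$-subtrees, and it is done through the maximum degree $D$. A count of subtrees in trees of degree at most $D$ bounds the effect of a joint by $O_k(D^{k-2})$. This error is carried through the iterated gluing. It is then shown to be negligible by counting stars if $D\to\infty$, and by a separate argument if $D$ is bounded. Bubeck, Edwards, Mania and Supko \cite{BEMS} sharpen the error to $O_k(D^{k-3})$, and again compare it with the number of stars.

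We take from \cite{BL} the idea of joining copies by paths, and the numbers of copies used. What is new here is the choice of the joints and the way their effect is bounded. We attach each tree at a vertex that lies in the fewest $k$-subtrees, and we charge every newly created $k$-subtree to an old one through that vertex. Degrees, stars, cases and iteration all drop out. The error also becomes smaller, which gives the following result of Section~\ref{sec:dist}.

\begin{theorem}\label{th:dist}
For every tree $T$ with $|T|\ge k$ there is a point $p\in\Delta_{\cT}(k)$ such that
$$\|p^{(k)}(T)-p\|_\infty\le \frac{k8^k}{|T|}.$$
\end{theorem}

The order $1/|T|$ is best possible for $k=5$. Two questions are left for Section~\ref{sec:open}.

\section{Convexity by averaging}\label{sec:conv}
This section contains the whole proof of Theorem~\ref{th:conv}. The case $k=1$ is trivial, so fix $k\ge2$.

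\medskip\noindent
\textbf{Step 1: from a forest to a tree.}

\begin{lemma}\label{lem:join}
Let $F$ be a nonempty forest whose components each have at least $m\ge k$ vertices. Then some tree $R\supseteq F$ satisfies $\|p^{(k)}(R)-p^{(k)}(F)\|_\infty\le k8^k/m$.
\end{lemma}

\begin{proof}
On average, a vertex of a component $C$ lies in $kZ_k(C)/|C|$ of the $k$-subtrees of $C$. So we can give each $C$ a \emph{root} that lies in at most $kZ_k(C)/m$ of them. List the roots in any order, and join each to the next by a path with $k-1$ new inner vertices. This is the tree $R$.

Let $X$ be a $k$-subtree of $R$ that is not contained in $F$. Each joining path has only $k-1$ new vertices, so $X$ contains the root $v$ of some component $C$. All other roots are at distance at least $k$ from $v$. Hence $X\subseteq C\cup L$, where $L$ is the set of new vertices on the at most two joining paths that end at $v$. Since $|C|\ge k$, we can grow the subtree $X\cap C$, one vertex at a time, to a $k$-subtree $Q$ of $C$. Then
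$$v\in Q,\qquad X\subseteq Q\cup L,\qquad |Q\cup L|\le 3k.$$
For each $C$ there are at most $kZ_k(C)/m$ choices of $Q$, and then at most $2^{3k}$ choices of $X$. Summing over $C$, the number $E$ of such sets $X$ satisfies
$$E\le \frac{k8^k}{m}\,Z_k(F).$$
If $E_i$ of them are isomorphic to $T^k_i$, then
$$\big|p^{(k)}_i(R)-p^{(k)}_i(F)\big|=\frac{|E_i-E\,p^{(k)}_i(F)|}{Z_k(F)+E}\le\frac{E}{Z_k(F)}\le\frac{k8^k}{m}.\qedhere$$
\end{proof}

\noindent
\textbf{Step 2: mixing in a forest.}
Let $p,q\in\Delta_{\cT}(k)$ and $\lambda\in[0,1]$. Choose trees $T_n,S_n$ with $p^{(k)}(T_n)\to p$ and $p^{(k)}(S_n)\to q$, such that $m_n=\min(|T_n|,|S_n|)$ is at least $k$ and tends to infinity. Put $a_n=\lfloor\lambda n\rfloor$, and let $F_n$ be the disjoint union of $a_nZ_k(S_n)$ copies of $T_n$ and $(n-a_n)Z_k(T_n)$ copies of $S_n$. Subtree counts add over components, so $Z_k(F_n)=nZ_k(T_n)Z_k(S_n)$ and
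$$p^{(k)}(F_n)=\frac{a_n}{n}\,p^{(k)}(T_n)+\Big(1-\frac{a_n}{n}\Big)p^{(k)}(S_n)\longrightarrow\lambda p+(1-\lambda)q.$$
Lemma~\ref{lem:join} gives trees $R_n$ with $|R_n|\ge m_n$ whose profiles have the same limit. Thus $\lambda p+(1-\lambda)q\in\Delta_{\cT}(k)$, and Theorem~\ref{th:conv} is proved.\hfill$\square$

\medskip\noindent
\textbf{Remark.} Copies are counted here as subtrees, as in \cite{CKMW,CSW} and in the computations of \cite{BL}. The definition in \cite{BL} also mentions injective homomorphisms. Counting those gives each $k$-subtree a weight between $1$ and $k!$, namely its number of automorphisms. The ratio $E/Z_k(F)$ then grows by a factor of at most $k!$ and the rest of the proof is unchanged, so Theorem~\ref{th:conv} holds under either convention.

\section{The distance to the limit set}\label{sec:dist}

\begin{proof}[Proof of Theorem~\ref{th:dist}]
We may assume $k\ge 2$. The disjoint union of $j$ copies of $T$ has profile $p^{(k)}(T)$. By Lemma~\ref{lem:join} it is contained in a tree $R_j$ whose profile is within $k8^k/|T|$ of $p^{(k)}(T)$. Since $|R_j|\to\infty$, any limit point of the bounded sequence $p^{(k)}(R_j)$ is a suitable $p$.
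\end{proof}

To see that the order is right for $k=5$, we quote \cite[Theorem 3]{BL}: every $p\in\Delta_{\cT}(5)$ satisfies $2p_1+37p_2\ge1$. This result is used nowhere else in the paper. Let $T$ be the tree whose non-leaves form a path on $\ell\ge3$ vertices and all have degree $3$, the $1$-millipede of \cite{BL}. It has $n=2\ell+2$ vertices. Its $5$-subtrees are $4(\ell-2)$ paths, no stars, and $4(\ell-1)$ trees of the third type. Therefore
$$2p^{(5)}_1(T)+37p^{(5)}_2(T)=1-\frac1{n-5},$$
and $p^{(5)}(T)$ is at $\ell_\infty$-distance at least $1/(39(n-5))$ from $\Delta_{\cT}(5)$.

For $k\ge4$, joints at arbitrary leaves do not achieve the bound on $E$ in Lemma~\ref{lem:join}. Take a star with $D$ leaves and hang a path on $D^{k-1}$ vertices from its center. This tree has $n=\Theta(D^{k-1})$ vertices and $Z_k=\Theta_k(n)$. A joint at a leaf of the star creates at least $\binom{D-1}{k-3}$ new $k$-subtrees. That is an $\Omega_k(n^{-2/(k-1)})$ fraction of $Z_k$, against $O_k(1/n)$ for a joint at our root.

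\section{Open problems}\label{sec:open}
\begin{enumerate}
\item Is the order $1/|T|$ in Theorem~\ref{th:dist} best possible for every $k\ge6$?
\item We made no effort to optimize the constant $k8^k$. Can it be replaced by a polynomial in $k$ once $|T|$ is large enough in terms of $k$?
\end{enumerate}

\end{document}
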